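\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\eps{\varepsilon}
\newcommand\OO{\mathcal O}
\newcommand\CC{\mathcal C}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\wA{\widehat A}
\newcommand\Atwo{A^{\otimes2}}
\newcommand\GL{\operatorname{GL}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Jac{\operatorname{Jac}}
\newcommand\tr{\operatorname{tr}}
\newcommand\dd{\mathrm d}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

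\numberwithin{equation}{section}

\begin{document}

\title[Stable Poisson structures]{Double Poisson brackets and stable Poisson structures on involutive representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ be a finitely generated associative algebra with an involution $\phi$, over an algebraically closed field of characteristic $0$. Its involutive representation spaces parametrize the representations that are self-dual with respect to a symmetric or skew-symmetric form.

Olshanski and Safonkin showed that a $\phi$-adapted double Poisson bracket on $A$ induces a Poisson structure on each of these spaces. These structures are invariant under isometries and compatible with direct sums.

We determine all families of Poisson structures with these two properties. If $A$ is residually finite-dimensional, the families of bounded degree correspond bijectively to pairs formed by a $\phi$-adapted double Poisson bracket and a skew-symmetric solution of the classical Yang--Baxter equation in its Lie algebra of symmetries. For arbitrary $A$ and unbounded degree there is a similar bijection, with coefficients in a completion of $A\otimes A$; we compute the admissible coefficients for formally smooth $A$. The results extend to quasi-Poisson brackets and to products of general linear, orthogonal and symplectic groups.
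\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed and has characteristic $0$. The letter $A$ stands for a unital associative $\kk$-algebra with finitely many generators. A \emph{bracket} on a commutative algebra is a skew-symmetric biderivation; the Jacobi identity is not implied.

\subsection{Double Poisson brackets}

We abbreviate a tensor $x\in\Atwo$ to $x'\otimes x''$ and put $x^\circ=x''\otimes x'$. For an operator $D$ on $\Atwo$ we write $D(a,b)=D(a\otimes b)$. By $D_{ij}$ we mean the operator on $A^{\otimes3}$ obtained by placing the first and second legs of $D$ in the $i$th and $j$th factors.

\begin{definition}[Van den Bergh \cite{vdB}]
A linear operator $D$ on $\Atwo$ is a \emph{double bracket} if
\begin{equation}\label{eqD}
\begin{gathered}
D(b,a)=-D(a,b)^\circ,\\
D(a,bc)=(b\otimes1)D(a,c)+D(a,b)(1\otimes c).
\end{gathered}
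\end{equation}
It is a \emph{double Poisson bracket} if, in addition,
$$
D_{12}D_{23}+D_{23}D_{31}+D_{31}D_{12}=0.
$$
\end{definition}

The usual notation for $D(a,b)$ is $\{\!\!\{a,b\}\!\!\}$. Let $\OO(A,d)$ be the coordinate ring of the scheme of representations $T:A\to\Mat(d,\kk)$. It is generated by the matrix entries $a_{ij}=T(a)_{ij}$. Van den Bergh proved that a double Poisson bracket makes $\OO(A,d)$ a Poisson algebra, with $\{a_{ij},b_{kl}\}=D(a,b)'_{kj}D(a,b)''_{il}$.

\subsection{The Olshanski--Safonkin construction}

Let $\phi$ be an involution of $A$, that is, a linear antiautomorphism with $\phi^2=1$. Let $V=\kk^d$ carry a nondegenerate bilinear form, either symmetric (the \emph{orthogonal series}) or skew-symmetric (the \emph{symplectic series}). Denote by $\tau$ the passage to the adjoint matrix, and write $\tau(E_{mn})=\sum\tau^{ij}_{mn}E_{ij}$. The equation $T\circ\phi=\tau\circ T$ defines the \emph{involutive representation space}. Its coordinate ring $\OO(A,V)^\phi$ is the quotient of $\OO(A,d)$ by the entries of all matrices $T(\phi(a))-\tau(T(a))$.

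A double bracket is \emph{$\phi$-adapted} if
\begin{equation}\label{eqadapt}
\phi^{\otimes2}(D(a,b))=D(\phi(a),\phi(b))^\circ.
\end{equation}

\begin{proposition}[{Olshanski and Safonkin \cite[Theorem 1.8]{OS}}]\label{propOS}
If $D$ is a $\phi$-adapted double Poisson bracket, then every $\OO(A,V)^\phi$ has a Poisson bracket with
\begin{equation}\label{eqOS}
\{a_{ij},b_{kl}\}_D=D(a,b)'_{kj}D(a,b)''_{il}
+\sum_{m,n}\tau^{ij}_{mn}D(\phi(a),b)'_{kn}D(\phi(a),b)''_{ml}.
\end{equation}
\end{proposition}

Arthamonov and Fairon \cite{AF} extended this result to double quasi-Poisson brackets, to algebras over a semisimple base, and to products of orthogonal and symplectic groups. They also related it to the work of Massuyeau and Turaev \cite{MT} on Hopf algebras. These results give sufficient conditions for a prescribed formula to define a (quasi-)Poisson bracket. We ask instead for all coherent systems of Poisson brackets on the rings $\OO(A,V)^\phi$, with no formula prescribed.

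\subsection{Stable families}

Fix one of the two series. A \emph{family} is a choice of a bracket $\{-,-\}_V$ on $\OO(A,V)^\phi$ for every $V$ in that series. For an orthogonal sum $V=V_1\oplus V_2$, restriction to block-diagonal representations gives a homomorphism
\begin{equation}\label{eqres}
\OO(A,V)^\phi\to\OO(A,V_1)^\phi\otimes\OO(A,V_2)^\phi.
\end{equation}

\begin{definition}\label{defstable}
(i) A family is \emph{stable} if it is preserved by all isometries $V\to V'$, and \eqref{eqres} takes $\{a_{ij},b_{kl}\}_V$ to $\{a_{ij},b_{kl}\}_{V_1}\otimes1$ whenever all four indices refer to $V_1$.

(ii) A stable family is \emph{additive} if \eqref{eqres} takes $\{a_{ij},b_{kl}\}_V$ to $0$ whenever $i,j$ refer to $V_1$ and $k,l$ refer to $V_2$.

(iii) Fix a finite set of generators of $A$. A family has \emph{bounded degree} if the brackets of the matrix entries of the generators are polynomials in these entries, of degree bounded independently of $V$.
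\end{definition}

Additivity means that the two diagonal blocks carry the product structure. The brackets \eqref{eqOS} form an additive family of bounded degree.

\subsection{The classification}

Let $\mathfrak s(D)$ be the Lie algebra of those derivations $\xi$ of $A$ which commute with $\phi$ and for which $\xi\otimes1+1\otimes\xi$ commutes with $D$. We regard a tensor $r=\sum\xi_\alpha\otimes\eta_\alpha$ in $\mathfrak s(D)^{\otimes2}$ as an operator on $\Atwo$. The \emph{classical Yang--Baxter equation} is
\begin{equation}\label{CYBE}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0.
\end{equation}
The algebra $A$ is \emph{residually finite-dimensional} if its finite-dimensional representations separate its elements. Free algebras, path algebras and group algebras of free groups have this property. Our main result, in its simplest form, is the following.

\begin{theorem}\label{thmA}
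Let $A$ be residually finite-dimensional, and fix either series. The formula
\begin{equation}\label{eqmain}
\{a_{ij},b_{kl}\}=\{a_{ij},b_{kl}\}_D+r(a,b)'_{ij}\,r(a,b)''_{kl}
\end{equation}
establishes a bijection between
\begin{itemize}
\item pairs $(D,r)$, where $D$ is a $\phi$-adapted double Poisson bracket on $A$ and $r\in\bigwedge^2\mathfrak s(D)$ satisfies \eqref{CYBE};
\item stable families of Poisson brackets of bounded degree.
\end{itemize}
The family is additive if and only if $r=0$.
\end{theorem}

Thus Proposition \ref{propOS} produces every additive Poisson family of bounded degree, and produces it once. Its hypotheses cannot be weakened:

\begin{corollary}\label{corA}
Let $D$ be any double bracket on a residually finite-dimensional algebra $A$. Formula \eqref{eqOS} defines Poisson brackets for all $V$ in one of the series if and only if $D$ is a $\phi$-adapted double Poisson bracket.
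\end{corollary}

\subsection{Arbitrary algebras and unbounded degree}

Both finiteness assumptions of Theorem \ref{thmA} can be dropped. The values of $D$ and $r$ then lie in the completion of $\Atwo$ with respect to ideals of finite codimension. They have to be \emph{regular}, which means that they act algebraically in families of representations. The precise notions are given in Definitions \ref{defreg}, \ref{defpair} and \ref{defadapt}.

Recall that $A$ is \emph{formally smooth} if the kernel of the multiplication $\Atwo\to A$ is a projective bimodule \cite{CQ}. The three classes of algebras mentioned above are formally smooth. Let $I_d\subset A$ be the common kernel of all representations of dimension at most $d$.

\begin{theorem}\label{thmB}
Let $A$ be any finitely generated algebra with an involution $\phi$, and fix either series.

{\rm(i)} Formula \eqref{eqmain} is a bijection from $\phi$-adapted regular Poisson pairs $(D,r)$ onto stable families of Poisson brackets. In particular, the stable Poisson families of the orthogonal series correspond bijectively to those of the symplectic series.

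{\rm(ii)} If $A$ is formally smooth, the regular tensors are exactly the elements of $\varprojlim_d\,(A/I_d)^{\otimes2}$. Each member of a stable family is then given by \eqref{eqmain} with coefficients in $\Atwo$, which may depend on $\dim V$.

{\rm(iii)} Additive Poisson families of unbounded degree exist already for a free algebra. Without formal smoothness, the last assertion of {\rm(ii)} can fail, even for additive Poisson families.
\end{theorem}

We prove the classification in greater generality (Theorem \ref{thmmain}). It covers quasi-Poisson brackets over a semisimple base, so it contains the construction of brackets in \cite{AF} and supplies its converse. It also covers the ordinary rings $\OO(A,d)$, and symmetry groups in which general linear factors occur together with orthogonal and symplectic ones. The last case is noted in \cite[Section 1]{AF} as lying outside the formalism of that paper.

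Several ingredients are known. The operator $r$ is a right double bracket of Fairon and McCulloch \cite{FM}. For $\OO(A,d)$, the combination of $D$ and $r$, with its compatibility condition, is the trace-free case of Safonkin's coupled double Poisson brackets \cite{Saf2}; their involutive and quasi-Poisson versions are proposed there as future work. Coupled brackets with trace coefficients are equivalent to the wheeled brackets of Ginzburg and Schedler \cite{GS}, and an asymptotic converse for $\OO(A,d)$ in those terms is discussed in \cite[Section 2.5]{Saf2}, on the basis of \cite{Saf1}. Brackets with trace coefficients are in general not stable, and we do not classify them.

The idea of recovering a noncommutative expression from its behaviour under direct sums and conjugation comes from free function theory. For functions on a free algebra, the counterparts of Proposition \ref{propdeg} and Theorem \ref{thmsmooth} are due to Kaliuzhnyi-Verbovetskyi and Vinnikov \cite[Chapter 6]{KV}. Klep and \v Spenko \cite[Proposition 3.1]{KS} proved the bounded degree statement for the orthogonal groups.

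\subsection{Organization of the paper}

Section \ref{sect2} introduces regular elements and treats the untwisted coordinate rings. Section \ref{sect3} contains the classification; it proves Theorem \ref{thmA}, Corollary \ref{corA} and Theorem \ref{thmB}(i). Part (ii) of Theorem \ref{thmB} is proved in Section \ref{sect4}, and part (iii) in Section \ref{sect5}.

\section{The Van den Bergh construction with regular coefficients}\label{sect2}

From now on we fix finitely many orthogonal idempotents $e_s\in A$ with sum $1$ and denote their span by $B$. The introduction deals with $B=\kk$. Modules over $A$ and $B$ are finite-dimensional. The letter $R$ denotes a finitely generated commutative $\kk$-algebra.

\subsection{Regular elements}\label{sect2.1}

An ideal $J$ of finite codimension in a finitely generated algebra is a finitely generated ideal, so $J^2$ also has finite codimension. Taking the limit over such ideals of $A$, set
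$$
\wA^{(n)}=\varprojlim\,(A/J)^{\otimes n},\qquad \wA=\wA^{(1)}.
$$
The image of $A^{\otimes n}$ is dense in $\wA^{(n)}$. If $A$ is residually finite-dimensional, then $A^{\otimes n}$ embeds in $\wA^{(n)}$.

An element of $\wA^{(n)}$ acts on every tensor product $M_1\otimes\dots\otimes M_n$ of $A$-modules, naturally in each $M_i$. Conversely, every natural collection of operators comes from a unique element of $\wA^{(n)}$. That element is found by applying the operators to $1\otimes\dots\otimes1\in(A/J)^{\otimes n}$.

The analogous completion $\widehat R$ is the product of the completed local rings of $R$ at its maximal ideals. It contains $R$, by Krull's theorem. An \emph{$R$-representation} is a homomorphism $T:A\to\End(U)\otimes R$, where $U$ is a finite-dimensional vector space. A \emph{morphism} of $R$-representations is an $R$-linear intertwiner. Given $R$-representations $T_1,\dots,T_n$, their tensor product extends by continuity to
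$$
T_1\otimes\dots\otimes T_n:\ \wA^{(n)}\to\End(U_1\otimes\dots\otimes U_n)\otimes\widehat R.
$$
The resulting operators are compatible with morphisms and with base change $R\to R'$.

\begin{definition}\label{defreg}
An element $F\in\wA^{(n)}$ is \emph{regular} if $(T_1\otimes\dots\otimes T_n)(F)$ has entries in $R$ for all $R$ and all $R$-representations $T_1,\dots,T_n$.
\end{definition}

Regular elements form a subalgebra containing the image of $A^{\otimes n}$.

\begin{remark}\label{remframed}
Call $T$ \emph{framed} if $U$ is a $B$-module and $T$ extends the action of $B$. It suffices to test regularity on framed representations. Indeed, the images of the idempotents $T(e_s)$ are projective $R$-modules, so locally on $\operatorname{Spec}R$ every $T$ is isomorphic to a framed representation. And an element of $\widehat R$ that is locally a regular function belongs to $R$.
\end{remark}

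\subsection{Regular pairs}

We consider two linear maps $D,r:\Atwo\to\wA^{(2)}$, where $D$ satisfies \eqref{eqD} and
\begin{equation}\label{eqr}
\begin{gathered}
r(b,a)=-r(a,b)^\circ,\\
r(a,bc)=(1\otimes b)r(a,c)+r(a,b)(1\otimes c).
\end{gathered}
\end{equation}
By these rules, $D$ and $r$ induce maps $(A/J^2)^{\otimes2}\to(A/J)^{\otimes2}$. So they extend to continuous operators on $\wA^{(2)}$, and $D_{ij}$, $r_{ij}$ act on $\wA^{(3)}$. We have $D_{ji}=-D_{ij}$ and $r_{ji}=-r_{ij}$.

Let $\mathbf L_i(a)$ and $\mathbf R_i(a)$ be left and right multiplication by $a$ in the $i$th factor of $A^{\otimes3}$. Put $e=\sum_se_s\otimes e_s\otimes e_s$ and
$$
q(a,b,c)=\bigl(\mathbf L_2(a)-\mathbf R_1(a)\bigr)\bigl(\mathbf L_3(b)-\mathbf R_2(b)\bigr)\bigl(\mathbf L_1(c)-\mathbf R_3(c)\bigr)\,e.
$$

\begin{definition}\label{defpair}
Maps $D,r$ as above form a \emph{regular pair} if their values are regular and they vanish on $B\otimes A$. For $\kappa\in\kk$, the pair is \emph{$\kappa$-Poisson} if it satisfies \eqref{CYBE} and
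\begin{gather}
(D_{12}D_{23}+D_{23}D_{31}+D_{31}D_{12})(a\otimes b\otimes c)=\kappa\,q(a,b,c),\label{AYBE}\\
[r_{12}+r_{13},\,D_{23}]=0.\label{cross}
\end{gather}
For $\kappa=0$ we speak of a \emph{Poisson pair}.
\end{definition}

For $\kappa=1/4$, relation \eqref{AYBE} defines the double quasi-Poisson brackets of \cite{vdB}.

\subsection{Brackets on $\OO(A,U)$}

Let a finite-dimensional Lie algebra $\g$, with a nondegenerate invariant symmetric form, act by derivations on a commutative algebra $\OO$. Define $\mu(f)\in\g\otimes\OO$ by $(\mu(f),\xi)=\xi\cdot f$ for $\xi\in\g$. Extending the action $\OO$-linearly, put
$$
\Xi(f,g,h)=([\mu(f),\mu(g)],\mu(h))=[\mu(f),\mu(g)]\cdot h.
$$
A bracket on $\OO$ is \emph{$\kappa$-Poisson} if its Jacobiator
$$
\Jac(f,g,h)=\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}
$$
equals $\kappa\,\Xi$. Both sides are derivations in each argument, so this can be checked on generators. For an invariant bracket and $\kappa=1/4$ this is the quasi-Poisson condition \cite{AKM}.

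For a $B$-module $U$, let $T:A\to\End(U)\otimes\OO(A,U)$ be the universal framed representation. The Lie algebra $\End_B(U)$, with the trace form, acts on $\OO(A,U)$ by $\xi\cdot T(a)=[T(a),\xi]$. Objects attached to $\OO(A,U)$ carry the superscript $0$. We write $\sigma$ for the flip of tensor factors and use the matrix notation
$$
\{T(a)_1,T(b)_2\}=\sum\{a_{ij},b_{kl}\}\,E_{ij}\otimes E_{kl}.
$$

For coefficients in $\Atwo$, the ``if'' part of the next statement is due to Van den Bergh \cite{vdB} when $r=0$, and to Safonkin \cite{Saf2} when $\kappa=0$ and $B=\kk$.

\begin{proposition}\label{propA}
For a regular pair $(D,r)$, the formula
\begin{equation}\label{eqA}
\{T(a)_1,T(b)_2\}^0=\sigma\,T^{\otimes2}(D(a,b))+T^{\otimes2}(r(a,b))
\end{equation}
defines a bracket on each $\OO(A,U)$. These brackets are all $\kappa$-Poisson if and only if the pair is $\kappa$-Poisson.
\end{proposition}

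\begin{proof}
Denote the right-hand side by $\Pi(a,b)$. Its entries lie in $\OO(A,U)$ by regularity. It vanishes if an argument lies in $B$, and \eqref{eqD}, \eqref{eqr} give
\begin{equation}\label{eqPi}
\begin{gathered}
\Pi(b,a)=-\sigma\,\Pi(a,b)\,\sigma,\\
\Pi(a,bc)=T(b)_2\,\Pi(a,c)+\Pi(a,b)\,T(c)_2.
\end{gathered}
\end{equation}
So \eqref{eqA} is skew-symmetric and respects the defining relations of $\OO(A,U)$. Hence it defines a bracket.

Put $t=T^{\otimes3}$. For $G\in\Atwo$ the Leibniz rule gives
$$
\{T(a)_1,T^{\otimes2}(G)_{23}\}^0=\bigl(\sigma_{12}\,tD_{12}+\sigma_{13}\,tD_{13}+t(r_{12}+r_{13})\bigr)(a\otimes G).
$$
Derivations of $\OO(A,U)$ extend continuously to its completion, so the same holds for $G\in\wA^{(2)}$. Therefore $\{T(a)_1,\{T(b)_2,T(c)_3\}^0\}^0$ is the value at $a\otimes b\otimes c$ of
\begin{multline*}
\sigma_{23}\sigma_{12}\,tD_{12}D_{23}+\sigma_{23}\sigma_{13}\,tD_{13}D_{23}+\sigma_{23}\,t(r_{12}+r_{13})D_{23}\\
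+\sigma_{12}\,tD_{12}r_{23}+\sigma_{13}\,tD_{13}r_{23}+t(r_{12}+r_{13})r_{23}.
\end{multline*}
The Jacobiator is obtained by summing over the cyclic shifts of the labels $1,2,3$. These shifts fix $\gamma=\sigma_{23}\sigma_{12}$ and $\gamma^{-1}=\sigma_{23}\sigma_{13}$.

The Casimir tensor of $\End_B(U)$ is $\Omega=\sigma\sum_se_s\otimes e_s$. Expanding $\mu^0$ in dual bases, we get
\begin{gather*}
\Xi^0(T(a)_1,T(b)_2,T(c)_3)=[T(a)_1,[T(b)_2,[T(c)_3,C]]],\\
C=[\Omega_{23},\Omega_{12}]=(\gamma-\gamma^{-1})\,t(e).
\end{gather*}
For any matrix $X$ we have $X_i\gamma=\gamma X_{i+1}$, with indices modulo $3$. So the part of this expression that involves $\gamma$ is $\gamma\,t(q(a,b,c))$.

Collecting terms, we obtain
\begin{equation}\label{eqJ}
(\Jac^0-\kappa\,\Xi^0)(T(a)_1,T(b)_2,T(c)_3)=\sum_{w\in\mathfrak S_3}w\;t(J_w),\qquad J_w\in\wA^{(3)}.
\end{equation}
Here $J_\gamma$ is the difference of the two sides of \eqref{AYBE}, while $J_{\sigma_{23}}$ and $J_1$ are the values at $a\otimes b\otimes c$ of
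\begin{gather*}
(r_{12}+r_{13})D_{23}+D_{23}r_{31}+D_{32}r_{12},\\
(r_{12}+r_{13})r_{23}+(r_{23}+r_{21})r_{31}+(r_{31}+r_{32})r_{12}.
\end{gather*}
By skew-symmetry these are the left-hand sides of \eqref{cross} and \eqref{CYBE}. Up to sign, the other three elements $J_w$ are obtained from $J_\gamma$ and $J_{\sigma_{23}}$ by permuting the tensor factors together with $a,b,c$. Thus the pair is $\kappa$-Poisson if and only if all $J_w$ vanish for all $a,b,c$. This proves the ``if'' part.

Conversely, suppose that \eqref{eqJ} is always zero. Evaluate it at a direct sum $M_1\oplus M_2\oplus M_3$ of $A$-modules and restrict it to $M_1\otimes M_2\otimes M_3$. The six terms take values in six different summands of the tensor cube. So each $J_w$ annihilates $M_1\otimes M_2\otimes M_3$. Since the modules are arbitrary, $J_w=0$.
\end{proof}

\section{Main theorem: the classification of stable families}\label{sect3}

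\subsection{Preliminaries}\label{sect3.1}

Let $\phi$ be an antiautomorphism of $A$ with $\phi(B)=B$, and let $\eps\in B$ satisfy
$$
\eps^2=1,\qquad\phi(\eps)=\eps,\qquad\phi^2(a)=\eps a\eps\quad(a\in A).
$$
By a \emph{space} we now mean a $B$-module $V$ with a nondegenerate bilinear form such that
$$
\langle bv,v'\rangle=\langle v,\phi(b)v'\rangle\quad(b\in B),\qquad\langle v',v\rangle=\langle v,\eps v'\rangle.
$$
Define $\tau$ by $\langle Xv,v'\rangle=\langle v,\tau(X)v'\rangle$. Then $\tau^2(X)=\eps X\eps$, and $\tau\otimes\tau$ is an antiautomorphism of $\End(V\otimes V)$ that fixes $\sigma$.

Isometries are required to be $B$-linear. The isometry group $G(V)$ has the Lie algebra $\g(V)=\{\xi\in\End_B(V):\tau(\xi)=-\xi\}$, which we endow with the form $\frac12\tr(\xi\eta)$.

A framed $R$-representation $T$ on a space $V$ is \emph{self-dual} if $T\circ\phi=\tau\circ T$. Such representations are the $R$-points of a quotient $\OO(A,V)^\phi$ of $\OO(A,V)$, on which $G(V)$ acts.

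\begin{example}
For $B=\kk$ and $\eps=\pm1$ we recover the two series of the introduction. In general $G(V)$ is a product. An idempotent $e_s$ fixed by $\phi$ contributes the orthogonal or symplectic group of $e_sV$, according to the sign in $\eps e_s=\pm e_s$. The case where all $e_s$ are fixed is the setting of \cite{AF}. Two idempotents interchanged by $\phi$ contribute a factor $\GL(e_sV)$, as in the theory of symmetric quivers \cite{DW}. In particular, the algebra $A\times A^{\rm op}$, with $B=\kk\times\kk$, $\eps=1$ and the exchange involution, gives the ordinary rings $\OO(A,d)$.
\end{example}

\begin{remark}\label{remH}
Every framed $R$-representation $S$ on $U$ is a direct summand of a self-dual one. Indeed, make $U\oplus U^*$ a space by declaring both summands isotropic and setting $\langle u,\lambda\rangle=\lambda(u)$, $\langle\lambda,u\rangle=\lambda(\eps u)$. Let $a$ act on $U$ by $S(a)$ and on $U^*$ by the transpose of $S(\phi^{-1}(a))$. This representation is self-dual; we denote it by $H(S)$.
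\end{remark}

Given a family of brackets and a self-dual $R$-representation $T$ on $V$, let $\Pi_T(a,b)\in\End(V)^{\otimes2}\otimes R$ be the value at $T$ of $\sum\{a_{ij},b_{kl}\}E_{ij}\otimes E_{kl}$. It satisfies \eqref{eqPi} and
\begin{equation}\label{eqPitau}
\Pi_T(\phi(a),b)=(\tau\otimes1)\,\Pi_T(a,b).
\end{equation}
If $V=V_1\oplus V_2$, we write $X^{ij,kl}$ for the block of $X\in\End(V)^{\otimes2}$ in $\Hom(V_j,V_i)\otimes\Hom(V_l,V_k)$. Definition \ref{defstable} carries over as follows. A family is stable if
\begin{gather}
\Pi_{gTg^{-1}}=(g\otimes g)\,\Pi_T\,(g\otimes g)^{-1}\quad\text{for all isometries }g:V\to V',\label{S1}\\
\Pi^{11,11}_{T_1\oplus T_2}=\Pi_{T_1}\quad\text{for all self-dual $R$-representations }T_1,T_2.\label{S2}
\end{gather}
It is additive if also $\Pi^{11,22}_{T_1\oplus T_2}=0$.

\begin{definition}\label{defadapt}
A regular pair $(D,r)$ is \emph{$\phi$-adapted} if $D$ satisfies \eqref{eqadapt} and $r(\phi(a),b)=(\phi\otimes1)\,r(a,b)$.
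\end{definition}

The coordinate-free form of \eqref{eqmain} is
\begin{multline}\label{eqF}
\Pi_T(a,b)=\sigma\,T^{\otimes2}(D(a,b))+(\tau^{-1}\otimes1)\bigl(\sigma\,T^{\otimes2}(D(\phi(a),b))\bigr)\\
+T^{\otimes2}(r(a,b)).
\end{multline}
For an orthogonal sum $T=T_1\oplus T_2$, the three terms have only blocks of the types $(ki,ik)$, $(ik,ik)$ and $(ii,kk)$, respectively. Hence any family of the form \eqref{eqF} is stable, and
\begin{equation}\label{eqblocks}
\begin{aligned}
\bigl(\sigma\,\Pi_{T_1\oplus T_2}(a,b)\bigr)^{11,22}&=(T_1\otimes T_2)(D(a,b)),\\
\Pi_{T_1\oplus T_2}(a,b)^{11,22}&=(T_1\otimes T_2)(r(a,b)).
\end{aligned}
\end{equation}
These observations use only the shape of \eqref{eqF}.

We first classify stable families without regard to the Jacobi identity.

\begin{proposition}\label{propbij}
Formula \eqref{eqF} is a bijection from $\phi$-adapted regular pairs onto stable families of brackets.
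\end{proposition}

We need a way to recognize regular elements.

\begin{lemma}\label{lemrec}
Suppose that to all $R$ and all self-dual $R$-representations $T_1,T_2$ there are assigned operators $Y(T_1,T_2)\in\End(V_1\otimes V_2)\otimes R$, compatible with base change and with all morphisms in either argument. Then $Y(T_1,T_2)=(T_1\otimes T_2)(F)$ for a unique $F\in\wA^{(2)}$, and $F$ is regular.
\end{lemma}

\begin{proof}
Let $S_1,S_2$ be framed $R$-representations. By Remark \ref{remH} there are self-dual $T_i$ and morphisms $\iota_i:S_i\to T_i$, $\pi_i:T_i\to S_i$ with $\pi_i\iota_i=1$. Put
$$
Y(S_1,S_2)=(\pi_1\otimes\pi_2)\,Y(T_1,T_2)\,(\iota_1\otimes\iota_2).
$$
A morphism $h:S_i\to S_i'$ gives a morphism $\iota_i'h\pi_i:T_i\to T_i'$. It follows that the extended $Y$ is independent of the choices and is compatible with morphisms and base change. For $R=\kk$ it defines an element $F\in\wA^{(2)}$, which is the only candidate.

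Let $\dim R<\infty$. Then $M_i=U_i\otimes R$ is an $A$-module, and multiplication $M_i\otimes R\to U_i\otimes R$ is a surjective morphism of framed $R$-representations. Its source is obtained from $\kk$ by base change, so $Y$ and $F$ agree on the sources. Hence $Y(S_1,S_2)=(S_1\otimes S_2)(F)$. For general $R$ this equality holds modulo every ideal of finite codimension, and therefore in $\widehat R$. By Remark \ref{remframed}, $F$ is regular.
\end{proof}

\subsection{Proof of Proposition \ref{propbij}}\label{sect3.2}

\emph{Step 1: a pair defines a family.} We use the algebraic form of the standard bracket on the fixed locus of a Poisson involution, see \cite{Xu}.

Let $T$ be the universal framed representation on $V$. The substitution $T\mapsto\tau^{-1}\circ T\circ\phi$ defines an automorphism $\theta$ of $\OO(A,V)$ with $\theta^2=1$. We have $\OO(A,V)^\phi=\OO(A,V)/I$, where $I$ is generated by all $\theta f-f$. Write $\bar f$ for the class of $f$, and put $N=1+\theta$.

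Let $\{-,-\}^0$ be the bracket \eqref{eqA} of the pair $(D,\frac12r)$. By \eqref{eqadapt},
$$
\sigma\,T^{\otimes2}(D(\phi(a),\phi(b)))=T^{\otimes2}(\phi^{\otimes2}D(a,b))\,\sigma.
$$
Also $r(\phi(a),\phi(b))=\phi^{\otimes2}r(a,b)$, by skew-symmetry. Applying the antiautomorphism $\tau^{-1}\otimes\tau^{-1}$, we find
$$
\{\theta T(a)_1,\theta T(b)_2\}^0=\theta\{T(a)_1,T(b)_2\}^0.
$$
So $\theta$ preserves $\{-,-\}^0$. Define
\begin{equation}\label{eqN}
\{\bar f,\bar g\}=\overline{\{Nf,g\}^0}.
\end{equation}
The derivation $\{Nf,-\}^0$ commutes with $\theta$ and therefore preserves $I$. The right-hand side of \eqref{eqN} is skew-symmetric in $f,g$, because $\{\theta f,g\}^0=\theta\{f,\theta g\}^0\equiv\{f,\theta g\}^0$ modulo $I$. Thus \eqref{eqN} is a well-defined bracket. On generators it is \eqref{eqF}, since the two terms containing $\frac12r$ coincide modulo $I$. The resulting family is stable, and it determines the pair by \eqref{eqblocks}.

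\smallskip

\emph{Step 2: a stable family defines a pair.} Fix $a,b$, and let $Y(T_1,T_2)$ be either of the left-hand sides of \eqref{eqblocks}. It is compatible with base change. By \eqref{S1},
\begin{equation}\label{eqY}
Y(gT_1g^{-1},T_2)=(g\otimes1)\,Y(T_1,T_2)\,(g^{-1}\otimes1),\qquad g\in G(V_1).
\end{equation}
The group scheme $G(V_1)$ is reduced, so this also holds for its $R$-points.

Consider an orthogonal sum $T=T_1\oplus T_1'$ in the first argument. Taking $g=1\oplus(-1)$ in \eqref{eqY}, we see that $Y(T,T_2)$ is block-diagonal. Reordering the three summands and applying \eqref{S2} identifies the blocks:
\begin{equation}\label{eqsum}
Y(T_1\oplus T_1',T_2)=Y(T_1,T_2)\oplus Y(T_1',T_2).
\end{equation}
Let $h:T_1\to T_1'$ be any morphism, viewed as an endomorphism of $T$. Then $\tau(h)$ is also an endomorphism of $T$, it goes from $T_1'$ to $T_1$, and $\tau^2(h)=h$. So $g=1+z(h-\tau(h))$ is an isometry over $R[z]/(z^2)$ which commutes with $T$. By \eqref{eqY}, the operator \eqref{eqsum} commutes with $(h-\tau(h))\otimes1$. This gives
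$$
(h\otimes1)\,Y(T_1,T_2)=Y(T_1',T_2)\,(h\otimes1).
$$
The second argument is treated in the same way. By Lemma \ref{lemrec}, there are unique regular elements $D(a,b)$ and $r(a,b)$ satisfying \eqref{eqblocks}. They are bilinear in $a,b$ and vanish for $a\in B$.

By \eqref{eqPi} and \eqref{eqPitau}, the operator $\Pi'=\sigma\Pi$ satisfies
\begin{gather*}
\Pi'(b,a)=-\sigma\,\Pi'(a,b)\,\sigma,\qquad
\Pi'(\phi(a),\phi(b))=-(\tau\otimes\tau)\,\Pi'(b,a),\\
\Pi'(a,bc)=T(b)_1\,\Pi'(a,c)+\Pi'(a,b)\,T(c)_2.
\end{gather*}
Take the blocks $(11,22)$ of these identities at $T=T_1\oplus T_2$. In the first one, use \eqref{S1} for the isometry interchanging the summands. By Remark \ref{remH}, identities in $\wA^{(2)}$ can be tested on self-dual representations, so we obtain \eqref{eqD} and \eqref{eqadapt}. In the same way, \eqref{eqPi} and \eqref{eqPitau} themselves give the required properties of $r$. Thus $(D,r)$ is a $\phi$-adapted regular pair.

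\smallskip

\emph{Step 3: the family is recovered from its pair.} Subtract from the given family the one built from $(D,r)$ in Step 1. We get a stable family $\Pi$ whose blocks $(11,22)$ and $(21,12)$ vanish at every orthogonal sum. We must show that $\Pi=0$.

Let $T$ be self-dual. The group $\mathrm O(2,\kk)$ acts on $V\oplus V=V\otimes\kk^2$ by isometries commuting with $T\oplus T$. So the blocks of $\Pi_{T\oplus T}$, regarded as elements of $\End(V)^{\otimes2}\otimes R$, form an $\mathrm O(2,\kk)$-invariant tensor in the four indices. By the first fundamental theorem for the orthogonal group,
$$
\Pi^{ij,kl}_{T\oplus T}=\delta_{ij}\delta_{kl}\,P_1+\delta_{il}\delta_{kj}\,P_2+\delta_{ik}\delta_{jl}\,P_3.
$$
By assumption $P_1=\Pi_{T\oplus T}^{11,22}=0$ and $P_2=\Pi_{T\oplus T}^{21,12}=0$. By \eqref{eqPitau},
$$
P_3(a,b)=\Pi_{T\oplus T}^{12,12}(a,b)=(\tau^{-1}\otimes1)\,\Pi_{T\oplus T}^{21,12}(\phi(a),b)=0.
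$$
Now \eqref{S2} gives $\Pi_T=P_1+P_2+P_3=0$. \qed

\subsection{The Jacobi identity}

\begin{proposition}\label{propJac}
Let $(D,r)$ be a $\phi$-adapted regular pair. The brackets \eqref{eqF} are all $\kappa$-Poisson if and only if the pair is $\kappa$-Poisson.
\end{proposition}

\begin{proof}
Let the pair be $\kappa$-Poisson. Then so is $(D,\frac12r)$, and hence so is the bracket $\{-,-\}^0$ of Step 1 above. We have
\begin{gather*}
\Jac(f,g,h)=\{f,\{g,h\}\}-\{g,\{f,h\}\}-\{\{f,g\},h\},\\
N\{Nf,g\}^0=\{Nf,Ng\}^0.
\end{gather*}
Therefore \eqref{eqN} gives $\Jac(\bar f,\bar g,\bar h)=\overline{\Jac^0(Nf,Ng,h)}$.

The same rule holds for $\Xi$. Let $\theta$ act on $\End_B(V)$ as $-\tau$. This is an involutive automorphism of the Lie algebra which preserves the trace form, and $\theta(\xi\cdot f)=\theta\xi\cdot\theta f$. Hence $\overline{\mu^0(Nf)}=(1+\theta)\overline{\mu^0(f)}$. This element takes values in $\g(V)$, and its pairing with $\xi\in\g(V)$ under $\frac12\tr$ is $\xi\cdot\bar f$. So it equals $\mu(\bar f)$, and
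$$
\Xi(\bar f,\bar g,\bar h)=[\mu(\bar f),\mu(\bar g)]\cdot\bar h=\overline{\Xi^0(Nf,Ng,h)}.
$$
Thus $\Jac=\kappa\,\Xi$.

Conversely, let all brackets \eqref{eqF} be $\kappa$-Poisson. Take a $B$-module $U$ with its universal framed representation $S$, and let $V=U\oplus U^*$. The representation $H(S)$ defines a homomorphism $\rho:\OO(A,V)^\phi\to\OO(A,U)$. We label $U$ and $U^*$ by $1$ and $2$. This time $\tau$ interchanges the blocks $11$ and $22$ of a matrix and preserves each of the blocks $12$ and $21$. Let $f,g,h$ be generators of $\OO(A,V)^\phi$ from the block $11$. Their images under $\rho$ run over the generators of $\OO(A,U)$.

Now let $\{-,-\}^0$ be the bracket \eqref{eqA} of the pair $(D,r)$ itself. We claim that
$$
\rho\{f,x\}=\{\rho f,\rho x\}^0\quad\text{for all }x\in\OO(A,V)^\phi.
$$
It suffices to check this when $x$ is a generator. By self-duality, the generators from the block $22$ are linear combinations of those from the block $11$. At $T=H(S)$, the blocks $(11,12)$ and $(11,21)$ of \eqref{eqF} vanish. The block $(11,11)$ receives nothing from the middle term, so it equals \eqref{eqA}. This proves the claim. Consequently $\rho\Jac(f,g,h)=\Jac^0(\rho f,\rho g,\rho h)$.

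For $\xi\in\g(V)$ we have $\rho(\xi\cdot f)=\xi^{11}\cdot\rho f$. The Lie algebra embedding $\iota:\End_B(U)\to\g(V)$, $\iota(\eta)=\eta-\tau(\eta)$, satisfies $\frac12\tr(\iota(\eta)\xi)=\tr(\eta\,\xi^{11})$. Hence $\rho\mu(f)=\iota\mu^0(\rho f)$, and so $\rho\,\Xi(f,g,h)=\Xi^0(\rho f,\rho g,\rho h)$. Thus $\{-,-\}^0$ is $\kappa$-Poisson for every $U$, and Proposition \ref{propA} applies.
\end{proof}

\subsection{Bounded degree}

\begin{proposition}\label{propdeg}
The family \eqref{eqF} has bounded degree if and only if $D$ and $r$ take values in the image of $\Atwo$.
\end{proposition}

\begin{proof}
The ``if'' part is clear. For the converse, note that boundedness does not depend on the generators. Choose a finite-dimensional generating subspace $A_1\supset B$, stable under $\phi$ and under multiplication by $B$ on both sides. Put $A_0=B$ and $A_j=(A_1)^j$. Let $n$ bound the degree of the family with respect to $A_1$.

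Take $a,b\in A_1$, and let $F$ be $D(a,b)$ or $r(a,b)$. Apply \eqref{eqblocks} to $H(S_1)$ and $H(S_2)$, where $S_1,S_2$ are framed $R$-representations. It shows that the entries of $(S_1\otimes S_2)(F)$ are polynomials over $\kk$ of degree at most $n$ in the entries of $S_1(A_1)$ and $S_2(A_1)$.

Let $J$ be an ideal of finite codimension, $S$ the representation of $A$ on $M=A/J$, and $M_j$ the image of $A_j$ in $M$. Choose a $B$-module grading of $M$ that splits the filtration $(M_j)$. Over $R=\kk[z^{\pm1}]$, let $\lambda$ act by $z^j$ in degree $j$. Since $A_1M_j\subset M_{j+1}$, the entries of $\lambda S(A_1)\lambda^{-1}$ contain no power of $z$ above the first. Hence the vector
$$
(\lambda S\lambda^{-1}\otimes S)(F)\,(1\otimes1)=(\lambda\otimes1)F_J
$$
contains no power of $z$ above the $n$th. Here $F_J$ is the image of $F$ in $M\otimes M$. So $F_J\in M_n\otimes M$. The same argument in the second factor gives $F_J\in M_n\otimes M_n$.

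The preimages of the elements $F_J$ in the finite-dimensional space $A_n\otimes A_n$ thus form a directed system of nonempty affine subspaces. One of least dimension is contained in all the others. So $F$ comes from $A_n\otimes A_n$. The Leibniz rules extend the conclusion to all $a,b\in A$.
\end{proof}

\subsection{Main theorem}

Propositions \ref{propbij}, \ref{propJac} and \ref{propdeg}, together with \eqref{eqblocks}, give the following result.

\begin{theorem}\label{thmmain}
Let $(A,B,\phi,\eps)$ be as in Section \ref{sect3.1}, and let $\kappa\in\kk$. Formula \eqref{eqF} is a bijection from $\phi$-adapted regular $\kappa$-Poisson pairs $(D,r)$ onto stable families of $\kappa$-Poisson brackets on the rings $\OO(A,V)^\phi$. The family is additive if and only if $r=0$. It has bounded degree if and only if $D$ and $r$ take values in the image of $\Atwo$.
\end{theorem}

The case $B=\kk$, $\kappa=0$ is Theorem \ref{thmB}(i). To compare with \cite{AF}, note that the bracket used there is half of ours, and the invariant form is twice ours.

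\begin{proof}[Proof of Theorem \ref{thmA}]
Here $A^{\otimes n}\subset\wA^{(n)}$. So the families in question correspond to $\phi$-adapted Poisson pairs of operators on $\Atwo$, and it remains to interpret the conditions on $r$.

Evaluation at generators $x_1,\dots,x_L$ embeds $\Der(A)$ in $A^L$. By \eqref{eqr}, the tensor $(r(x_i,x_j))\in A^L\otimes A^L$ is skew-symmetric, and its contraction with any linear functional on the first factor lies in $\Der(A)$. Hence the operators satisfying \eqref{eqr} are exactly the elements of $\bigwedge^2\Der(A)$.

Write $r=\sum\xi_\alpha\otimes\eta_\alpha$ with the least number of terms. The $\xi_\alpha$ and the $\eta_\alpha$ are then two bases of one subspace. The condition on $r$ in Definition \ref{defadapt} says that each $\xi_\alpha$ commutes with $\phi$. Relation \eqref{cross} says that each $\eta_\alpha\otimes1+1\otimes\eta_\alpha$ commutes with $D$. Together they mean that $r\in\bigwedge^2\mathfrak s(D)$.
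\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
If \eqref{eqOS} defines Poisson brackets, they form a stable family. By \eqref{eqblocks}, its pair is $(D,0)$. So $D$ is $\phi$-adapted and Poisson. The other implication is contained in Theorem \ref{thmA}.
\end{proof}

\section{Regular elements for formally smooth algebras}\label{sect4}

\subsection{Preliminaries}

The involution and the idempotents play no role in this section.

\begin{theorem}\label{thmsmooth}
Let $A$ be formally smooth. For every regular $f\in\wA$ and every $d$ there is an element of $A$ that acts as $f$ on all modules of dimension at most $d$. Likewise, every regular $F\in\wA^{(2)}$ acts as a single element of $\Atwo$ on all pairs of such modules.
\end{theorem}

Let $\CC(d,n)$ be the set of matrix representations of $A$ with at most $n$ composition factors, each of dimension at most $d$. Call this set \emph{good} if every regular $f\in\wA$ agrees on it with an element of $A$. We will prove by induction that all these sets are good.

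\begin{lemma}\label{lemtwo}
If $\CC=\CC(d,n)$ is good, then every regular $F\in\wA^{(2)}$ agrees on $\CC\times\CC$ with an element of $\Atwo$.
\end{lemma}

\begin{proof}
Let $E=\prod_{M\in\CC}\End(M)$, and let $E_0$ be the image of $A$ in $E$. The dimensions in $\CC$ are bounded. So regularity, applied to the universal representations over the rings $\OO(A,d_1)\otimes\OO(A,d_2)$, shows that the restriction of $F$ lies in the algebraic tensor product $E\otimes E$.

Contracting the second factor of $F$ with a matrix coefficient of some $M\in\CC$ gives a regular element of $\wA$, whose restriction lies in $E_0$. Matrix coefficients separate the elements of $E$, so the restriction of $F$ lies in $E_0\otimes E$. By symmetry it lies in $E_0\otimes E_0$.
\end{proof}

The next fact is due to Eisenbud and Hochster \cite{EH}. We include a short proof.

\begin{lemma}\label{lemEH}
For a finitely generated $R$-module $Q$ there is $\ell\ge1$ such that $\bigcap_\m\m^\ell Q=0$, where $\m$ runs over the maximal ideals of $R$.
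\end{lemma}

\begin{proof}
By primary decomposition we may assume that $Q$ has one associated prime. The ring $R/\operatorname{Ann}Q$ is finite over a polynomial subring $P$, and $Q$ is torsion-free over $P$. So $Q$ embeds in a free $P$-module, and $\bigcap\mathfrak nQ=0$ over the maximal ideals $\mathfrak n$ of $P$. Suppose that $\ell$ elements generate $Q$ over $P$. Then each $R$-module $Q/\mathfrak nQ$ has length at most $\ell$, whence $\bigcap_\m\m^\ell(Q/\mathfrak nQ)=0$.
\end{proof}

\subsection{Simple modules}

This step holds for any $A$. It uses the absorption of traces by Capelli polynomials, which goes back to Razmyslov \cite{Raz}.

\begin{lemma}\label{lemsimple}
If $\CC(d-1,n)$ is good for all $n$, then $\CC(d,1)$ is good.
\end{lemma}

\begin{proof}
Let $R=\OO(A,d)$, with the universal representation $T$, and put $p=d^2$. Let $\mathfrak c$ be the ideal of $A$ spanned by the elements
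$$
c(x;y)=\sum_{w\in\mathfrak S_p}\operatorname{sgn}(w)\,y_0\,x_{w(1)}\,y_1\cdots x_{w(p)}\,y_p,\qquad x_i,y_i\in A.
$$
It annihilates all modules of dimension less than $d$. The polynomial $c$ is not an identity of $\Mat(d,\kk)$, so by Burnside's theorem every simple representation of dimension $d$ maps $\mathfrak c$ onto $\Mat(d,\kk)$.

The polynomial $c$ is alternating in $p$ variables, and $\Mat(d,R)$ is free of rank $p$ over $R$. Therefore
$$
\sum_{i=1}^pT\bigl(c(x_1,\dots,ax_i,\dots,x_p;y)\bigr)=d\cdot\tr T(a)\cdot T(c(x;y)).
$$
The traces $\tr T(a)$ generate the algebra of invariants $R^{\GL(d)}$. This is Procesi's theorem \cite{Pro} for free $A$, and the general case follows by complete reducibility. Hence $T(\mathfrak c)$ is a module over $R^{\GL(d)}$.

Put $Q=\Mat(d,R)/R\,T(\mathfrak c)$ and take $\ell$ from Lemma \ref{lemEH}. If a maximal ideal $\m$ corresponds to a simple representation, then $\m Q=Q$. For any other $\m$, the $A$-module $(R/\m^\ell)^d$ has a filtration by copies of the nonsimple module $(R/\m)^d$. Its dimension is bounded independently of $\m$. So all these modules belong to one set $\CC(d-1,n)$, with $n\ge1$.

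Let $f$ be regular. After subtracting an element of $A$, we may assume that $f$ vanishes on $\CC(d-1,n)$. Then the class of $T(f)$ lies in $\m^\ell Q$ for every $\m$, so it is zero. Thus $T(f)=\sum h_iT(c_i)$ with $h_i\in R$ and $c_i\in\mathfrak c$.

The matrices $T(f)$ and $T(c_i)$ are $\GL(d)$-equivariant. Applying the Reynolds operator, we may take the $h_i$ invariant. So $T(f)=T(a)$ for some $a\in\mathfrak c$. Both $f$ and $a$ vanish on simple modules of dimension less than $d$. Hence they agree on $\CC(d,1)$.
\end{proof}

\subsection{Extensions}

Formal smoothness enters here. The end of the proof is a variant of the computation behind Lewin's triangular representation \cite{Lew}.

\begin{lemma}\label{lemext}
If $A$ is formally smooth and $\CC=\CC(d,n)$ is good, then $\CC(d,2n)$ is good.
\end{lemma}

\begin{proof}
Let $\Omega^1\subset\Atwo$ be the kernel of multiplication, with the outer bimodule structure, and put $\dd a=a\otimes1-1\otimes a$. Every derivation $\delta$ from $A$ to a bimodule has the form $\tilde\delta\circ\dd$ for a unique bimodule map $\tilde\delta$ on $\Omega^1$. If $x_1,\dots,x_L$ generate $A$, then the $\dd x_i$ generate $\Omega^1$. Since $\Omega^1$ is projective, there are derivations $\partial_i:A\to\Atwo$ such that
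\begin{equation}\label{eqpartial}
\dd a=\sum_i(\partial_ia)'\,\dd x_i\,(\partial_ia)''.
\end{equation}
They extend continuously to maps $\wA\to\wA^{(2)}$.

Let $f$ be regular. We may assume that it vanishes on $\CC$. Each $\partial_if$ is regular. Indeed, for $R$-representations $T_1,T_2$ and a rectangular matrix unit $h$, the map
$$
a\mapsto\begin{pmatrix}T_1(a)&T_1((\partial_ia)')\,h\,T_2((\partial_ia)'')\\0&T_2(a)\end{pmatrix}
$$
is an $R$-representation. As $h$ varies, its values at $f$ contain all entries of $(T_1\otimes T_2)(\partial_if)$. By Lemma \ref{lemtwo}, $\partial_if$ agrees on $\CC\times\CC$ with some $y_i\in\Atwo$. Put $\omega=\sum y_i'\,\dd x_i\,y_i''\in\Omega^1$.

Up to isomorphism, a member of $\CC(d,2n)$ is block-triangular, with diagonal blocks $M_1,M_2\in\CC$ and with a derivation $\delta:A\to\Hom(M_2,M_1)$ in the corner. On it $f$ acts with zero diagonal blocks. By \eqref{eqpartial} and continuity, its corner is $\delta(f)=\tilde\delta(\omega)$.

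For an inner derivation $\delta(a)=ah-ha$ we have $\delta(f)=0$, so $\omega'h\,\omega''=0$. This holds for all $h$, hence $\omega$ annihilates $M_1\otimes M_2$ for all $M_1,M_2\in\CC$. Let $\mathfrak a$ be the annihilator of $\CC$ in $A$. It follows that
$$
\omega=\sum u_j\otimes b_j+\sum c_j\otimes v_j,\qquad u_j,v_j\in\mathfrak a,\quad b_j,c_j\in A.
$$
Put $a=\sum u_jb_j=-\sum c_jv_j$. Then $a\in\mathfrak a$ and
$$
\omega=\dd a-\sum u_j\,\dd b_j+\sum(\dd c_j)\,v_j.
$$
So $\delta(f)=\tilde\delta(\omega)=\delta(a)$ for every $\delta$ as above. Thus $f$ agrees with $a$ on $\CC(d,2n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsmooth}]
The sets $\CC(0,n)$ contain only the zero module. By Lemmas \ref{lemsimple} and \ref{lemext} and induction on $d$, all $\CC(d,n)$ are good. The set $\CC(d,d)$ contains all representations of dimension at most $d$. The second assertion follows from Lemma \ref{lemtwo}.
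\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}{\rm(ii)}]
Homomorphisms from a formally smooth algebra lift through nilpotent extensions \cite{CQ}. So the rings $\OO(A,d_1)\otimes\OO(A,d_2)$ are smooth, and in particular reduced. Hence two regular elements that agree on all pairs of modules of dimension at most $d$ also agree on all pairs of $R$-representations of rank at most $d$.

By Theorem \ref{thmsmooth}, a regular $F$ therefore acts on such pairs as some $F_d\in\Atwo$. The class of $F_d$ in $(A/I_d)^{\otimes2}$ is unique, and these classes determine $F$. Conversely, a sequence $(F_d)$ with compatible classes converges in $\wA^{(2)}$, because every ideal of finite codimension contains some $I_d$. Its action on any pair of $R$-representations stabilizes, so the limit is regular. The last assertion now follows from Proposition \ref{propbij}.
\end{proof}

\section{Examples of stable families}\label{sect5}

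\subsection{Preliminaries}

In this section $B=\kk$, $\kappa=0$, and either series may be used. The involution $\phi$ always fixes the named generators and reverses words.

\begin{lemma}\label{lemex}
Let $\Lambda$ be a finitely generated algebra with involution $\phi$, let $f\in\widehat\Lambda$ be regular, and let $A$ be the free product $\Lambda*\kk\langle z_1,z_2\rangle$. There is an additive Poisson family with
$$
D(z_1,z_2)=f\otimes1+1\otimes\phi(f),\qquad D(z_i,z_i)=0,\qquad D(\Lambda,A)=0.
$$
\end{lemma}

\begin{proof}
The element $\phi(f)$ is regular, because the transpose of $T\circ\phi$ is an $R$-representation whenever $T$ is. The rules \eqref{eqD} extend $D$ to the free product, with regular values. Condition \eqref{eqadapt} holds on generators, hence everywhere by \eqref{eqD}; cf.\ \cite[Lemma 4.1]{OS}. The brackets \eqref{eqA} of generators lie in the subalgebra generated by the entries of $T(\Lambda)$, which has zero bracket with everything. So $\Jac^0=0$, and $(D,0)$ is a Poisson pair by Proposition \ref{propA}.
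\end{proof}

\subsection{First example: a family that is not additive}

Let $A$ be free on $x_1,x_2,y_1,y_2$, with the double Poisson bracket
$$
D(x_i,y_j)=\delta_{ij}\,1\otimes1,\qquad D(x_i,x_j)=D(y_i,y_j)=0.
$$
The derivations $\xi_i$ with $\xi_i(x_j)=\delta_{ij}x_j$ and $\xi_i(y_j)=-\delta_{ij}y_j$ commute and lie in $\mathfrak s(D)$. So Theorem \ref{thmA} applies to $r=\xi_1\otimes\xi_2-\xi_2\otimes\xi_1$. In the resulting family,
$$
\{(x_1)_{ij},(x_2)_{kl}\}=(x_1)_{ij}(x_2)_{kl}.
$$
It is not additive, so it is not given by \eqref{eqOS} for any double bracket.

\subsection{Second example: unbounded degree}

Let $\Lambda=\kk\langle x,y\rangle$, let $s_{2n}$ be the standard alternating polynomial in $2n$ variables, and put
$$
f=\sum_{n\ge1}s_{2n}(xy,xy^2,\dots,xy^{2n}).
$$
By the Amitsur--Levitzki theorem, the $n$th term vanishes in all $R$-representations of rank at most $n$. So the series converges to a regular element. The terms are nonzero and homogeneous of different degrees. Hence the element $D(z_1,z_2)$ of Lemma \ref{lemex} does not lie in $\Atwo$. By Proposition \ref{propdeg}, we obtain an additive Poisson family of unbounded degree for the free algebra on four generators.

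\subsection{Third example: an algebra that is not formally smooth}

Let $\Lambda$ be generated by commuting invertible elements $x,y$ and by $u,v,w$, with the relations
$$
n\,ux^my^nw=m\,vx^my^nw,\qquad n\,wx^my^nu=m\,wx^my^nv\qquad(m,n\in\mathbb Z).
$$
On a module $M$, the functions $\alpha(m,n)=ux^my^nw$ and $\beta(m,n)=vx^my^nw$ are exponential polynomials. That is, they are finite sums $\sum P_{s,t}(m,n)s^mt^n$, where $s,t\in\kk^\times$ and the $P_{s,t}$ are polynomials with values in $\End(M)$. Exponential polynomials form a free module over $\kk[m,n]$, and $n\alpha=m\beta$. So there is a unique exponential polynomial $\gamma$ with
$$
\alpha=m\gamma,\qquad\beta=n\gamma.
$$
The operator $\gamma(0,0)$ is natural in $M$, so it defines an element $f\in\widehat\Lambda$.

This element is regular. Let $T$ be an $R$-representation and $\sum c_jX^j$ the characteristic polynomial of $T(x)$; note that $c_0$ is invertible. We claim that
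$$
T(f)=-c_0^{-1}\sum_{j\ge1}\frac{c_j}{j}\,T(ux^jw).
$$
It suffices to check this when $\dim R<\infty$. By the Cayley--Hamilton theorem,
$$
n\sum_jc_j\,\gamma(m+j,n)=\sum_jc_j\,\beta(m+j,n)=0.
$$
Hence the exponential polynomial $\sum_jc_j\gamma(m+j,n)$ is zero. Setting $m=n=0$ proves the claim.

Let $A$ and $D$ be as in Lemma \ref{lemex}. For $s,t\in\kk^\times$ define an $A$-module $M_{s,t}$ with basis $b_0,\dots,b_4$ by
$$
wb_0=b_1,\qquad xb_1=s(b_1+b_2),\qquad yb_1=t(b_1+b_3),\qquad ub_2=vb_3=b_4.
$$
The elements $x,y$ act on $b_2,b_3$ by the scalars $s,t$ and fix $b_0,b_4$. All other values of $u,v,w,z_1,z_2$ on the basis are zero. The relations hold because
$$
x^my^nb_1=s^mt^n(b_1+mb_2+nb_3).
$$
For a word $a$ in the generators, the coefficient of $b_4$ in $ab_0$ is $0$, $ms^mt^n$ or $ns^mt^n$. So for every $a\in A$ this coefficient is a Laurent polynomial in $s,t$ with zero constant term. On the other hand, $\gamma(m,n)b_0=s^mt^nb_4$, so $fb_0=b_4$. Thus no element of $A$ acts as $f$ on all the modules $M_{s,t}$.

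Finally, let $M_0$ be the one-dimensional module on which $x,y$ act by $1$ and the other generators by $0$. Then $D(z_1,z_2)$ acts on $M_{s,t}\otimes M_0$ as $f\otimes1$. Apply \eqref{eqblocks} to $H(M_{s,t})\oplus H(M_0)$. It shows that the member of our family with $\dim V=12$ cannot be written in the form \eqref{eqmain} with coefficients in $\Atwo$. Together with the second example, this proves Theorem \ref{thmB}(iii).

\end{document}
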